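\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Minimal standard isotrivial fibrations with $p_g=q=1$:\\
a short proof of the Mistretta--Polizzi classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\si}[2]{\frac{1}{#1}(1,#2)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Sing}{Sing}
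\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act faithfully on two curves $C$ and $F$, and let $S$ be the
minimal resolution of $T=(C\times F)/G$. Mistretta and Polizzi proved that there are
fifteen cases in which $S$ is a minimal surface of general type with $p_g=q=1$ and $T$
has a singularity worse than a rational double point. We give a short proof of their
theorem, based on the observation that the minimality of $S$ is detected by one
eigenvalue of each local monodromy of the Albanese fibration. The proof uses no list of
singularities, no tables of group actions in low genus and no computer calculation.
\end{abstract}

\section*{Introduction}

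Quotients of products of curves are among the main sources of surfaces of general type
with $p_g=q=1$. Given faithful actions of a finite group $G$ on smooth projective curves
$C$ and $F$, the minimal resolution $S$ of the diagonal quotient $T=(C\times F)/G$ is
known as a \emph{standard isotrivial fibration} \cite{Se96}. Its irregularity is
$g(C/G)+g(F/G)$. When $q(S)=1$ we name the curves so that $E:=C/G$ is elliptic and $F/G$
is rational; the Albanese map is then the projection $\alpha\colon S\lr E$, with general
fibre $F$. The surfaces of this kind with $p_g=q=1$ were classified by Carnovale and
Polizzi \cite{CarPol09} for $T$ smooth, and by Polizzi \cite{Pol09} for $T$ with only
rational double points (RDPs). Mistretta and Polizzi \cite{MP10} found all the remaining
minimal ones, and it is their theorem that we reprove here.

The argument of \cite{MP10} starts from the inequality $K_S^2\geq 2$. From a table of 80
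cyclic quotient singularities it assembles 38 candidates for $\Sing(T)$, and reduces them
one at a time to 12 numerical cases. These are tested, partly with \texttt{GAP4}, against
42 group actions in genus $2$ and $3$ taken from a corrected form of Broughton's
classification \cite{Br90}. The singularities of each example are then found by counting
fixed points, and minimality is checked at the end. We know of no other proof.

We use minimality at the start instead. Consider a branch point of $C\lr E$ of index $n$,
and let its monodromy act on $V=H^0(F,K_F)^{\vee}$. By the Chevalley--Weil formula, each
eigenvalue $e^{2\pi ik/n}$, $0\le k<n$, contributes $k/n$ to $p_g(S)$. The same formula
shows that the fibre of $\alpha$ over that point is free of $(-1)$-curves precisely when
the eigenvalue with $k=n-1$ occurs. So on a minimal surface each branch point contributes
at least $1-1/n$ to $p_g(S)$. If $p_g(S)=1$ and $n\geq3$, there is room for only one branch
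point, and its eigenvalues are $e^{2\pi i/n},e^{-2\pi i/n},1,\ldots,1$. This determines
$g(F)$, $\Sing(T)$ and $K_S^2$ in a few lines. The argument is reversible, so to verify an
example one only has to compute the orders of a few group elements. Finally, the groups
are found directly, from the six Weierstrass points in genus $2$ and from Sylow's theorems
in genus $3$.

\begin{teo}[Mistretta--Polizzi]
Suppose that the standard isotrivial fibration $S\lr T=(C\times F)/G$ is a minimal surface
of general type with $p_g=q=1$, and that some singular point of $T$ is not an RDP. Then its
data form one of the rows below. Conversely, every row is realized by such a surface.
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_S^2$ & $g_{\rm alb}=g(F)$ & $g(C)$ & $G$ & Label & $\Sing(T)$\\
\hline\hline
5&3&3&$\cS_3$&$G(6,1)$&$\si31+\si32$\\
5&3&5&$D_{4,3,-1}$&$G(12,1)$&$\si31+\si32$\\
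5&3&5&$D_6$&$G(12,4)$&$\si31+\si32$\\
5&3&9&$D_{2,12,5}$&$G(24,5)$&$\si31+\si32$\\
5&3&9&$\cS_4$&$G(24,12)$&$\si31+\si32$\\
5&3&17&$\mZ_2\times\cS_4$&$G(48,48)$&$\si31+\si32$\\
5&3&33&$\cS_3\ltimes(\mZ_4)^2$&$G(96,64)$&$\si31+\si32$\\
5&3&57&$\PSL_2(\mF_7)$&$G(168,42)$&$\si31+\si32$\\
\hline
3&2&11&$\mZ_2\ltimes((\mZ_2)^2\times\mZ_3)$&$G(24,8)$&$2\times\si21+\si31+\si32$\\
3&2&21&$\GL_2(\mF_3)$&$G(48,29)$&$2\times\si21+\si31+\si32$\\
\hline
2&2&7&$D_{2,8,3}$&$G(16,8)$&$2\times\si21+\si41+\si43$\\
2&2&10&$\SL_2(\mF_3)$&$G(24,3)$&$2\times\si21+\si41+\si43$\\
\hline
2&2&3&$\cS_3$&$G(6,1)$&$2\times\si31+2\times\si32$\\
2&2&5&$D_{4,3,-1}$&$G(12,1)$&$2\times\si31+2\times\si32$\\
2&2&5&$D_6$&$G(12,4)$&$2\times\si31+2\times\si32$\\
\hline
\end{tabular}
\end{center}
\end{teo}

The tools are all known. The description of these surfaces by generating vectors is the
one used in \cite{Pol09,MP10}, and several of our vectors appear in \cite{MP10}. The
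singular fibres were described by Serrano \cite{Se96}, and formula \eqref{eq:Y} below is
\cite[Proposition 2.8]{Pol10}. Frapporti and Glei{\ss}ner \cite{FG16} use the
Chevalley--Weil formula to compute Hodge numbers of quotients of products of curves. Local
contributions of fibres to $\chi(\mathcal O_S)$ are studied in general by Lu and Tan
\cite{LT13}, and the fractions $k/n$ above are the jumps of the theory of N\'eron models
\cite{HN16}. A different minimality criterion, which locates the $(-1)$-curves of a
product-quotient surface by intersection theory, is due to Fallucca \cite{Fa26}. What we
add is the link between minimality and $p_g$ in Corollary \ref{cor:minimal}, its use in
Section \ref{sec:pg1}, and the direct determination of the groups in Section
\ref{sec:groups}.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mC$. We put
$\xi_n=e^{2\pi i/n}$ and write $\{\theta\}$ for the fractional part of $\theta$.
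Commutators are $[a,b]=aba^{-1}b^{-1}$, and maps and permutations are composed from right
to left. Besides the cyclic, symmetric, alternating and quaternion groups $\mZ_n$, $\cS_n$,
$\cA_n$, $Q_8$ and the linear groups, we need the following.
\begin{itemize}
\item $D_{p,q,r}=\langle x,y\mid x^p=y^q=1,\ xyx^{-1}=y^r\rangle$ and $D_n=D_{2,n,-1}$;
thus $\cS_3=D_3$.
\item $\mZ_2\ltimes((\mZ_2)^2\times\mZ_3)=\langle x\rangle\ltimes(\langle y,z\rangle\times
\langle w\rangle)$, where $x$ conjugates $y,z,w$ to $y,zy,w^{-1}$.
\item $\cS_3\ltimes(\mZ_4)^2$ is the subgroup of $\PGL_3(\mC)$ generated by the permutation
matrices and the diagonal matrices whose entries are fourth roots of unity.
\end{itemize}
The labels $G(\cdot,\cdot)$ are the \texttt{GAP4} names of these groups, as given in
\cite{MP10}; we use them only as names.

\section{Group-theoretic preliminaries}

Let $G$ act faithfully on a smooth projective curve $X$. The stabilizer of a point $P$ is
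cyclic, say of order $m$. Its generator acting on the tangent line at $P$ by $\xi_m$ is the
\emph{local monodromy} at $P$. Up to conjugacy, it depends only on the image of $P$ in
$X/G$.

\begin{definition}
Let $\mathbf m=(m_1,\ldots,m_r)$, with all $m_i\geq2$. A \emph{generating vector of type}
$(g'\,|\,\mathbf m)$ is a system of generators
$g_1,\ldots,g_r,a_1,b_1,\ldots,a_{g'},b_{g'}$ of $G$ such that $g_i$ has order $m_i$ and
$g_1\cdots g_r=\prod_j[a_j,b_j]$.
\end{definition}

\begin{proposition}[Riemann Existence Theorem, see {\cite[Section 2.1]{FG16}}]
\label{prop:RET}
The group $G$ has a generating vector of type $(g'\,|\,\mathbf m)$ if and only if it acts
faithfully on a curve $X$ so that $g(X/G)=g'$ and $X\lr X/G$ has $r$ branch points, of
indices $m_1,\ldots,m_r$. In this correspondence the $g_i$ are local monodromies over the
branch points, and
\begin{equation}\label{eq:RH}
2g(X)-2=|G|\Big(2g'-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)\Big).
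\end{equation}
\end{proposition}

In particular, a $G$-cover of an elliptic curve with a single branch point, of index $n$,
exists if and only if $G$ has two generators $a,b$ whose commutator has order $n$. The
local monodromy is then $[a,b]$.

\begin{definition}
If $\sigma\in G$ acts on a representation $W$ with eigenvalues
$e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_d}$, where $0\leq\theta_j<1$, its \emph{age} is
$\age_W(\sigma)=\theta_1+\cdots+\theta_d$.
\end{definition}

We let $\sigma\in G$ act on differential forms by $(\sigma^{-1})^*$.

\begin{proposition}[Chevalley--Weil formula \cite{CW34}, see {\cite[Section 2.2]{FG16}}]
\label{prop:CW}
With the notation of Proposition \ref{prop:RET}, every finite-dimensional representation
$W$ of $G$ satisfies
\[
\dim\Hom_G\big(W,H^0(X,K_X)\big)=\dim W^G+(g'-1)\dim W+\sum_{i=1}^r\age_W(g_i).
\]
\end{proposition}

Apart from Sylow's theorems, we shall quote four classical facts on finite groups.
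\begin{itemize}
\item[(G1)] A nonabelian group of order $6$ or $12$ with a normal subgroup of order $3$ is
$\cS_3$, $D_{4,3,-1}$ or $D_6$.
\item[(G2)] A finite noncyclic subgroup of $\PGL_2(\mC)$ is conjugate to
$D_m=\langle u\mapsto\xi_mu,\ u\mapsto1/u\rangle$, $m\geq 2$, or to a fixed copy of $\cA_4$,
$\cS_4$ or $\cA_5$. Its non-free orbits on $\mP^1$ have lengths $(2,m,m)$, $(4,4,6)$,
$(6,8,12)$, $(12,20,30)$ respectively.
\item[(G3)] (Burnside, see \cite[Theorem 7.4.3]{Go80}.) A Sylow subgroup which is central in
its normalizer has a normal complement.
\item[(G4)] (H\"older \cite{Ho92}.) The only nonabelian simple group of order dividing $168$
is $\PSL_2(\mF_7)$.
\end{itemize}

\section{Standard isotrivial fibrations over an elliptic curve}

The holomorphic forms on $S$ are the $G$-invariant holomorphic forms on $C\times F$
\cite{Fre71}. Hence
\[
q(S)=g(C/G)+g(F/G),\qquad p_g(S)=\dim\big(H^0(C,K_C)\otimes H^0(F,K_F)\big)^G .
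\]
If $S$ is of general type then so is $C\times F$. To prove the Theorem we may therefore
assume from now on that
\[
E=C/G\ \text{is elliptic},\qquad F/G\cong\mP^1,\qquad g(F)\geq2 .
\]
Let $\ell_1,\ldots,\ell_s$ be local monodromies over the branch points of $C\lr E$, and let
$n_1,\ldots,n_s$ be their orders. Put $V=H^0(F,K_F)^\vee$. Since $V^G=0$, Proposition
\ref{prop:CW} for $X=C$ and $W=V$ gives
\begin{equation}\label{eq:pg}
p_g(S)=\sum_{j=1}^s\age_V(\ell_j).
\end{equation}

We recall the shape of the fibre of $\alpha\colon S\lr E$ over a branch point with local
monodromy $\ell$ of order $n$. Near this fibre $T$ is
$(\Delta\times F)/\langle\ell\rangle$, where $\ell$ multiplies the coordinate $v$ of the
disc $\Delta\subset C$ by $\xi_n$. Let $\gamma$ be the genus of $F/\langle\ell\rangle$, and
let $e_1,\ldots,e_t$ be the branching indices of $F\lr F/\langle\ell\rangle$. Write the
local monodromies of this cyclic cover as
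\[
\ell^{\,nq_i/e_i},\qquad 0<q_i<e_i,\quad \gcd(q_i,e_i)=1 .
\]
For a suitable local coordinate $u$ on $F$, the $i$-th of them acts by
$(u,v)\mapsto(\xi_{e_i}u,\xi_{e_i}^{q_i}v)$. So the singular points of $T$ on this fibre
are of types $\si{e_1}{q_1},\ldots,\si{e_t}{q_t}$.

The singularity $\si eq$ is resolved by a chain of smooth rational curves with
self-intersections $-b_1,-b_2,\ldots\leq-2$, where $e/q=b_1-1/(b_2-\cdots)$. It is an RDP
if and only if $q=e-1$. The strict transform of $\{v=0\}$ meets the chain once,
transversally, on its first curve, and the function $v^e$ vanishes to order $q$ along that
curve \cite[III.5]{BHPV04}. Thus the fibre of $\alpha$, which is the divisor of $v^n$,
consists of a \emph{central component} $Y\cong F/\langle\ell\rangle$ of multiplicity $n$ and
of $t$ chains, which meet $Y$ in curves of multiplicities $nq_i/e_i$. Since $Y$ has
intersection number zero with the fibre,
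\begin{equation}\label{eq:Y}
Y^2=-\sum_{i=1}^t\frac{q_i}{e_i}.
\end{equation}

\begin{proposition}\label{prop:dk}
Let $d_k$ be the multiplicity of $\xi_n^k$ as an eigenvalue of $\ell$ on $V$. Then
$d_0=\gamma$ and
\begin{equation}\label{eq:dk}
d_k=\gamma-1+\sum_{i=1}^t\Big\{-\frac{kq_i}{e_i}\Big\}\qquad(0<k<n).
\end{equation}
In particular $d_{n-1}=\gamma-1-Y^2$, and $Y$ is a $(-1)$-curve if and only if $d_{n-1}=0$.
\end{proposition}

\begin{proof}
The values of $d_k$ are given by Proposition \ref{prop:CW}, applied to the action of
$\langle\ell\rangle$ on $F$ and to the character $\ell\mapsto\xi_n^{-k}$. For $k=n-1$ the
sum in \eqref{eq:dk} is $-Y^2$, by \eqref{eq:Y}. So $d_{n-1}=0$ means that either
$\gamma=0$ and $Y^2=-1$, or $\gamma=1$ and $t=0$. In the second case $F$ would be an
unramified cover of an elliptic curve, contrary to $g(F)\geq2$.
\end{proof}

\begin{corollary}\label{cor:minimal}
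The surface $S$ is minimal if and only if $\xi_{n_j}^{-1}$ is an eigenvalue of $\ell_j$ on
$V$ for every $j$. In that case
\[
p_g(S)\geq\sum_{j=1}^s\Big(1-\frac1{n_j}\Big).
\]
\end{corollary}

\begin{proof}
As $E$ is elliptic, a $(-1)$-curve lies in a fibre of $\alpha$, and so it is a central
component. Now apply Proposition \ref{prop:dk} and \eqref{eq:pg}.
\end{proof}

\section{The case $p_g=q=1$}\label{sec:pg1}

We shall see that the surfaces of the Theorem satisfy the following condition, in which
$\ell=\ell_1$ and $n=n_1$:
\begin{equation}\label{eq:star}
s=1,\quad n\geq3,\quad\text{and the eigenvalues of $\ell$ on $V$ are }\
\xi_n,\ \xi_n^{-1},\ 1,\ldots,1.\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:fibre}
If \eqref{eq:star} holds, then $S$ is minimal and $p_g(S)=1$. Moreover, either $g(F)=4$ and
$T$ is smooth, or $(g(F),n)=(3,4)$ and $\Sing(T)=2\times\si21$, or we are in one of the
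following cases:
\begin{equation}\label{eq:four}
\begin{array}{|c|c|c|}
\hline
(g(F),n)&\Sing(T)&K_S^2\\
\hline\hline
(3,3)&\si31+\si32&5\\
(2,3)&2\times\si31+2\times\si32&2\\
(2,4)&2\times\si21+\si41+\si43&2\\
(2,6)&2\times\si21+\si31+\si32&3\\
\hline
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Corollary \ref{cor:minimal} and \eqref{eq:pg}. For every
$k$ prime to $n$, formula \eqref{eq:dk} gives $d_k+d_{n-k}=2\gamma-2+t$. Taking $k=1$ we
see that this number is $2$. Hence $t=4-2\gamma$, and $\pm1$ are the only units modulo $n$,
that is, $n\in\{3,4,6\}$. We also have $g(F)=\dim V=\gamma+2$. The equality $d_{n-1}=1$ and
formula \eqref{eq:RH} for $F\lr Y$ now read
\[
\sum_{i=1}^t\frac{q_i}{e_i}=2-\gamma,\qquad\sum_{i=1}^t\frac n{e_i}=2n-2\gamma-2 .
\]

$\bullet$ $\gamma=2$, $t=0$. Then $g(F)=4$ and $T$ is smooth.

$\bullet$ $\gamma=1$, $t=2$. The first equation gives $e_1=e_2=q_1+q_2$, and the second
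gives $n/e_1=n-2$. So $(n,e_1)$ is $(4,2)$ or $(3,3)$, with the stated singularities.

$\bullet$ $\gamma=0$, $t=4$. The second equation writes $2n-2$ as a sum of four proper
divisors of $n$. Hence $(e_1,\ldots,e_4)$ is $(3,3,3,3)$ for $n=3$, it is $(2,2,4,4)$ for
$n=4$, and it is $(2,2,3,3)$ or $(2,2,2,6)$ for $n=6$. The first equation excludes
$(2,2,2,6)$, where it would give $q_4=3$, and determines the $q_i$ up to order in the other
cases.

Let $c$ be the number of curves contracted by $S\lr T$. Since $\alpha$ has elliptic base and
one singular fibre, the topological Euler number of $S$ is
$(2-2\gamma+c)-(2-2g(F))=c+4$. Noether's formula gives $K_S^2=8-c$. The chain of $\si e1$
has one curve and that of $\si e{e-1}$ has $e-1$, so $c=3,6,6,5$ in the four rows.
\end{proof}

\begin{proposition}\label{prop:main}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $S$ is minimal of general type, $p_g(S)=1$, and some singular point of $T$ is
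not an RDP;
\item[$(ii)$] $C\lr E$ has a single branch point, of index $n$, and $(g(F),n)$ is one of the
four pairs in \eqref{eq:four}.
\end{itemize}
When they hold, $\Sing(T)$ and $K_S^2$ are given by \eqref{eq:four}, and
$g(C)=1+\frac{n-1}{2n}|G|$.
\end{proposition}

\begin{proof}
Assume $(i)$. Some $n_j$ is at least $3$, for otherwise all singular points would be of type
$\si21$. Since $\frac23+\frac12>1$, Corollary \ref{cor:minimal} gives $s=1$ and
$d_{n-1}\geq1$. By \eqref{eq:pg} we have $\sum_k kd_k=n$, which forces $d_{n-1}=d_1=1$ and
$d_k=0$ for $1<k<n-1$. This is \eqref{eq:star}, and Lemma \ref{lem:fibre} yields $(ii)$.

Assume $(ii)$. Then $\ell$ is a commutator, so it has determinant $1$ on $V$. It has order
$n$ on $V$, because the quotient of $F$ by a nontrivial automorphism has genus less than
$g(F)$. If $g(F)=2$, its eigenvalues are therefore two mutually inverse primitive $n$-th
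roots of unity, and these are $\xi_n^{\pm1}$ since $n\in\{3,4,6\}$. If $g(F)=n=3$, its three
eigenvalues are either all distinct or all equal. They cannot be equal: the canonical map of
$F$ would then be $\ell$-invariant, whereas it has degree at most $2$. So \eqref{eq:star}
holds in both cases, and Lemma \ref{lem:fibre} applies. Being minimal with $p_g>0$ and
$K_S^2>0$, the surface $S$ is of general type.

The value of $g(C)$ comes from \eqref{eq:RH}.
\end{proof}

\begin{remark}
The two non-minimal examples of \cite{MP10} have singularities $4\times\si41$ and
$\si71+\si72+\si74$. By \eqref{eq:dk} their eigenvalues are $\xi_4,\xi_4,\xi_4^2$ and
$\xi_7,\xi_7^2,\xi_7^4$. In both cases the age is $1$ and $\xi_n^{-1}$ is missing.
\end{remark}

\section{The groups}\label{sec:groups}

Call a triple $(G,g,n)$ \emph{admissible} if $(g,n)$ is one of the pairs in
\eqref{eq:four}, the group $G$ acts faithfully with rational quotient on a curve $F$ of genus
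$g$, and $G$ has two generators $a,b$ such that $\ell=[a,b]$ has order $n$. By Propositions
\ref{prop:RET} and \ref{prop:main}, it remains only to list the admissible triples.

\subsection{Existence}

Put $U=\mat1101$, $L=\mat1011$, $J=\mat0110$. In $\mZ_2\times\cS_4$ let $z$ generate the
first factor, and in $\cS_3\ltimes(\mZ_4)^2$ put
\[
\sigma(X_0:X_1:X_2)=(iX_1:-iX_0:X_2),\qquad\tau(X_0:X_1:X_2)=(X_1:X_2:X_0).
\]

\begin{proposition}\label{prop:exist}
The fifteen triples $(G,g,n)$ below are admissible.
\[
\begin{array}{|c|c|c||c|c||c|c|}
\hline
G&g&n&a,\ b&[a,b]&g_1,\ldots,g_{r-1}&\mathbf m\\
\hline\hline
\cS_3&3&3&x,\ y&y&x,\ x,\ x,\ xy&(2,2,2,2,3)\\
D_{4,3,-1}&3&3&x,\ y&y&x,\ xy&(4,4,6)\\
D_6&3&3&x,\ y&y^4&y^3,\ x,\ xy^2&(2,2,2,6)\\
D_{2,12,5}&3&3&x,\ y&y^4&a,\ b&(2,12,4)\\
\cS_4&3&3&(123),\ (1234)&(124)&a,\ b&(3,4,4)\\
\mZ_2\times\cS_4&3&3&z(12),\ (1234)&(123)&a,\ b&(2,4,6)\\
\cS_3\ltimes(\mZ_4)^2&3&3&\sigma,\ \tau&[\sigma,\tau]&a,\ b&(2,3,8)\\
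\PSL_2(\mF_7)&3&3&U,\ L^2&\text{trace }-1&U,\ UL^{-1}&(7,3,2)\\
\hline
G(24,8)&2&6&x,\ zw&yw&a,\ b&(2,6,4)\\
\GL_2(\mF_3)&2&6&U,\ J&UL^{-1}&a,\ b&(3,2,8)\\
\hline
D_{2,8,3}&2&4&x,\ y&y^2&a,\ b&(2,8,4)\\
\SL_2(\mF_3)&2&4&U,\ L&\text{trace }0&a,\ b&(3,3,4)\\
\hline
\cS_3&2&3&x,\ y&y&x,\ x,\ y&(2,2,3,3)\\
D_{4,3,-1}&2&3&x,\ y&y&a,\ b&(4,3,4)\\
D_6&2&3&x,\ y&y^4&y^3,\ x,\ xy&(2,2,2,3)\\
\hline
\end{array}
\]
\end{proposition}

\begin{proof}
In each row $a,b$ generate $G$ and $[a,b]$ has order $n$. Setting
$g_r=(g_1\cdots g_{r-1})^{-1}$ we get a generating vector of type $(0\,|\,\mathbf m)$, and
\eqref{eq:RH} gives the genus $g$. These checks are immediate for the groups given by
presentations or permutations.

For the linear groups, recall that $U$ and $L=JUJ$ generate $\SL_2(\mF_p)$. We have
$\tr(U^jL^k)=2+jk$, $\tr[U,L^k]=2+k^2$ and $(UJ)^2=UL$. For odd $p$, a nonscalar element of
$\SL_2(\mF_p)$ with trace $-1,0,1$ has order $3,4,6$ respectively, and its image in
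$\PSL_2(\mF_p)$ has order $3,2,3$.

In $\cS_3\ltimes(\mZ_4)^2$, the element $(\sigma\tau)^2=\mathrm{diag}(1,i,1)$ and its
conjugates under $\tau$ generate $(\mZ_4)^2$. The commutator $[\sigma,\tau]$ is a monomial
matrix lying over a $3$-cycle, so its cube is scalar.
\end{proof}

\subsection{The case $g(F)=2$}

\begin{proposition}\label{prop:g2}
Every admissible triple $(G,2,n)$ appears in Proposition \ref{prop:exist}.
\end{proposition}

\begin{proof}
The canonical map $F\lr\mP(V)=\mP^1$ is a double cover, branched over a set $B$ of six
points; let $\iota$ be its involution. The image $\bar G$ of $G$ in $\PGL(V)$ preserves $B$,
and the kernel of $G\lr\bar G$ lies in $\langle\iota\rangle$. Since the commutator $\ell$ has
order at least $3$, the group $\bar G$ is nonabelian. As $B$ is a union of orbits, (G2)
shows that $\bar G$ is $D_3$, $D_4$, $D_6$, $\cA_4$ or $\cS_4$.

If $\bar G=D_3$, the preimage of $\mZ_3$ is a cyclic normal subgroup of $G$ of order $3$ or
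$6$. By (G1), $G$ is $\cS_3$, $D_{4,3,-1}$ or $D_6$. Here $[G,G]=\mZ_3$, so $n=3$.

In the other four cases $\bar G$ contains, in a suitable coordinate, the maps $u\mapsto-u$
and $u\mapsto1/u$. Any lifts of these to $\GL(V)$ have commutator $-1$. Hence $\iota\in G$,
and $G$ consists of all the lifts to $F$ of the elements of $\bar G$. Moreover (G2) leaves
only one choice for $B$, up to exchanging the two orbits $u^m=\pm1$ of $D_m$; and these are
exchanged by $u\mapsto\xi_{2m}u$, which normalizes $D_m$. So $\bar G$ determines $F$ and $G$
up to isomorphism, and at most four groups of order greater than $12$ occur. Proposition
\ref{prop:exist} exhibits four, namely $D_{2,8,3}$, $G(24,8)$, $\SL_2(\mF_3)$ and
$\GL_2(\mF_3)$. Thus $G$ is one of them.

Their derived subgroups are $\mZ_4$, $\mZ_6$, $Q_8$ and $\SL_2(\mF_3)$. Since
$G=\langle a,b\rangle$, the conjugates of $\ell$ generate $[G,G]$. This gives $n=4,6,4$ for
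the first three groups. For $\GL_2(\mF_3)$ it excludes $n=4$, because the elements of order
$4$ of $\SL_2(\mF_3)$ generate only $Q_8$.

To exclude $n=3$ for $\GL_2(\mF_3)$ we use the classical reducibility test for a pair of
$2\times2$ matrices. If $n=3$ then $\ell$ is unipotent, so $ab-ba=(\ell-1)ba$ is singular.
Put the nonscalar matrix $a$ in Jordan form over $\overline{\mF}_3$. Then $\det(ab-ba)$ is a
nonzero multiple of $b_{12}b_{21}$ if $a$ is diagonal, and of $b_{21}^2$ otherwise. So $a$
and $b$ are both upper or both lower triangular, and $[G,G]$ is abelian, a contradiction.
Hence $n=6$.
\end{proof}

\subsection{The case $g(F)=3$}

\begin{lemma}\label{lem:sylow}
Let $(G,3,3)$ be admissible. Let $3k$ be the order of the centralizer $C_G(\ell)$, and let
$\nu\equiv1\pmod3$ be the number of Sylow $3$-subgroups of $G$. Then $\langle\ell\rangle$ is
one of these subgroups, and $|G|=6k\nu$. The branching indices of $F\lr\mP^1$ are
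$\mathbf m=(m_1,\ldots,m_{r-1},3k)$, with $m_1,\ldots,m_{r-1}$ prime to $3$, and
\begin{equation}\label{eq:theta}
\Theta:=\sum_{i=1}^{r-1}\Big(1-\frac1{m_i}\Big)=1+\frac1{3k}\Big(1+\frac2\nu\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the first row of \eqref{eq:four}, $\ell$ has exactly two fixed points $P_1,P_2$ on $F$,
and acts on their tangent lines by $\xi_3$ and $\xi_3^2$. An element commuting with $\ell$
must therefore fix both points. Since stabilizers are cyclic, $C_G(\ell)$ is the stabilizer
of $P_1$, and is cyclic.

If $9$ divided $|G|$, then $\ell$ would lie in a subgroup $H$ of order $9$. Being abelian,
$H$ would lie in $C_G(\ell)$ and be cyclic. So $H$ would fix $P_1,P_2$ and act freely
elsewhere, and \eqref{eq:RH} would give $4\equiv16\pmod9$. Thus $\langle\ell\rangle$ is a
Sylow subgroup.

This subgroup has no normal complement, because $\ell$ is a commutator. By (G3), some
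element of $G$ conjugates $\ell$ to $\ell^{-1}$, and so exchanges $P_1$ and $P_2$. Hence the
normalizer of $\langle\ell\rangle$ has order $6k$, and $|G|=6k\nu$. All subgroups of order
$3$ are conjugate, so the points of $F$ whose stabilizer has order divisible by $3$ form a
single orbit. This gives the shape of $\mathbf m$, and \eqref{eq:theta} is \eqref{eq:RH}.
\end{proof}

\begin{proposition}\label{prop:g3}
Every admissible triple $(G,3,3)$ appears in Proposition \ref{prop:exist}.
\end{proposition}

\begin{proof}
Order the indices so that $m_1\leq\cdots\leq m_{r-1}$, and let $g_1,\ldots,g_r$ be a
generating vector for $F\lr\mP^1$. Since $\Theta>1$ and none of $m_1,\ldots,m_{r-1}$ equals
$3$, either $\Theta\geq\frac32$ or $\mathbf m=(2,m,3k)$ with $m\geq4$. In particular
$\Theta\geq\frac54$, with equality only for $\mathbf m=(2,4,3k)$.

\medskip
$\bullet$ $\nu=1$. Then $\Theta=1+\frac1k$ and $3\nmid k$, so $k=1$, $2$ or $4$. If $k\leq2$,
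then $G$ is $\cS_3$, $D_{4,3,-1}$ or $D_6$ by (G1). If $k=4$, then $|G|=24$ and
$\mathbf m=(2,4,12)$. Put $x=g_1$ and $y=g_3$. The subgroup $\langle y\rangle$ has index $2$,
so $xyx^{-1}=y^\rho$ for some $\rho$. The element $g_2^{-2}=(yx)^2=y^{1+\rho}$ has order $2$,
hence $\rho\equiv5\pmod{12}$ and $G=D_{2,12,5}$.

\medskip
$\bullet$ $\nu=4$. Then $\Theta=1+\frac1{2k}$, so $k\leq2$. Each of the four Sylow
$3$-subgroups permutes the other three cyclically by conjugation. So the image of the
resulting map $G\lr\cS_4$ contains $\cA_4$. It is all of $\cS_4$, because $\ell$ maps to a
$3$-cycle, which is not a commutator in $\cA_4$. If $k=1$ we get $G=\cS_4$.

If $k=2$, then $\mathbf m=(2,4,6)$ and the kernel is generated by a central involution $z$.
Since $\cS_4$ has no element of order $6$, we have $g_3^3=z$. The elements $g_1,zg_2,zg_3$
have product $1$ and satisfy $g_1^2=(zg_2)^4=(zg_3)^3=1$. These are the relations of the
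standard presentation of $\cS_4$, so the three elements generate a subgroup of order at most
$24$. It maps onto $\cS_4$, and therefore $G=\mZ_2\times\cS_4$.

\medskip
$\bullet$ $\nu>4$. Then $\frac54\leq\Theta<1+\frac1{2k}$, so $k=1$ and
$\mathbf m=(2,m,3)$. Equation \eqref{eq:theta} becomes $m=6+24/(\nu-4)$. As $3$ divides
$\nu-4$, we obtain
\[
(|G|,m)=(42,14),\quad(60,10),\quad(96,8)\quad\text{or}\quad(168,7).
\]
A group of order $42$ has a normal subgroup $\mZ_7$. Its automorphism group is abelian, so the
commutator $\ell$ would centralize it, contrary to $k=1$. In a group of order $60$, a subgroup
$\mZ_5$ would act on $F$ with exactly one branch point by \eqref{eq:RH}; for an abelian group
this contradicts Proposition \ref{prop:RET}. If $|G|=168$, then $G$ is perfect because
$2,7,3$ are pairwise coprime. So it has a nonabelian simple quotient, and $G=\PSL_2(\mF_7)$
by (G4).

Finally let $|G|=96$. The action on the cosets of a Sylow $2$-subgroup gives a map
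$G\lr\cS_3$. It is onto, since the commutator $\ell$ has nontrivial image. Its kernel $N$ has
order $16$. As $k=1$, conjugation by $\ell$ fixes no nontrivial element of $N$, so every
characteristic subgroup of $N$ has order $1$, $4$ or $16$. If $N$ were nonabelian, its centre
would thus have order $4$ and quotient $(\mZ_2)^2$; but then $[N,N]$ would have order $2$.
Hence $N$ is abelian.

Any two of $g_1,g_2,g_3$ generate $G$, so their images in $\cS_3$ are nontrivial, of orders
$2,2,3$. Therefore $F/N\cong\mP^1$, and $F\lr F/N$ has three branch points, each of index $4$.
So $N$ is a quotient of $H_1(\mP^1\setminus\{3\text{ points}\},\mZ_4)=(\mZ_4)^2$, and by its
order it is the whole group. This determines the cover: it is the map
$(X_0^4:X_1^4:X_2^4)$ from the Fermat quartic $X_0^4+X_1^4+X_2^4=0$ to a line. The six
automorphisms of the line which permute the branch points have $96$ lifts in all, and these
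form $\cS_3\ltimes(\mZ_4)^2$. Every element of $G$ is such a lift, so
$G=\cS_3\ltimes(\mZ_4)^2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{prop:RET} and \ref{prop:main}, every surface satisfying the hypotheses
gives an admissible triple $(G,g(F),n)$, and every admissible triple comes from such a
surface. By Propositions \ref{prop:exist}, \ref{prop:g2} and \ref{prop:g3}, the admissible
triples are exactly the fifteen listed above. Proposition \ref{prop:main} supplies the values
of $K_S^2$, $g(C)$ and $\Sing(T)$.
\end{proof}

\end{document}
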